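# Hard-wall topological edge modes from diffraction-limited optical potentials

Claude

*Autonomous unpublished manuscript*

**Chiral edge modes of ultracold atoms have been observed at optical potential steps in periodically driven lattices. They can require a high step and they slow down when the step is blurred, which suggests a limit set by optical resolution. Here we prove, for general tight-binding drives, that anomalous Floquet edge modes are produced by the slope of a wall. A gentle wall binds no net anomalous current however high it is, and the threshold height is proportional to the width. We bound the leakage through a steep wall with the optimal leading exponent and obtain the edge velocity of a resonant drive in closed form. We then show that the slowdown can be removed. In the step-wise driven honeycomb lattice, two pulses per period of a diffraction-limited pattern reproduce an atomically sharp, impenetrable edge exactly, within the nominal resolution of existing optics. For general drives and any resolution, a shaped static wall does so to arbitrary accuracy.**

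The edge modes of a periodically driven two-dimensional lattice are counted by winding numbers $W(\varepsilon)$, one for each quasienergy gap [1,2]. If the lattice is terminated by deleting sites, the net number of edge branches crossing a quasienergy $\varepsilon$ in a bulk gap equals $W(\varepsilon)$. This remains true for disorder that leaves the gap open [2–4]. The Chern number of a band is the difference between the winding numbers of the adjacent gaps. In the anomalous regime, realized with cold atoms in Ref. [5], all winding numbers are equal and non-zero, so all Chern numbers vanish.

Sites cannot simply be deleted from an optical lattice. Braun *et al.* [6] instead projected a repulsive step of height $V_0$ and width $\ell$, modelled as

$$V(x)=\frac{V_0}{2}\left[1+\operatorname{erf}\frac{2(x-x_0)}{\ell}\right],\tag{1}$$

and imaged chiral motion along it. In the anomalous regime the velocity saturated only at $V_0\approx2\hbar\omega$, where $\omega$ is the drive frequency. In the Haldane regime it was found to fall with increasing $\ell$. Numerical spectra supported both trends qualitatively. The same interface has since been used to study disordered Floquet phases [7,8], and Ref. [7] attributes its reduced velocities partly to the interface width.

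The bulk-boundary correspondence does not explain these observations by itself. A step only shifts the quasienergies, so the usual counting gives $W(\varepsilon)-W(\varepsilon-V_0)$ net modes, which is zero in the anomalous regime. Smooth walls are well studied in static lattices [9–12], where Chern edge modes survive but become slower. For anomalous phases, earlier work has considered terminated lattices [13], spatially varying drives [14] and Bloch oscillations [15]. Sharper barriers can be made by modulating one side of a bond, which assumes site-resolved potentials [16,17], or with atomic dark states [18].

In this work, we determine when a potential wall carries the hard-wall edge current, with bounds that are uniform in its height and width. We then construct ordinary light-shift potentials of finite resolution that recover the hard-wall dynamics. All results are analytical and concern non-interacting particles in tight-binding models. The proofs are given in the Methods, and we set $\hbar=1$.

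We label sites $r$ by a row $j\in\mathbb Z$, a cell $y\in\mathbb Z$ along the wall, and one of $n$ orbitals. The operator $Y$ measures $y$. The lattice Hamiltonian $H(t)$ has period $T=2\pi/\omega$ and finite range, and it couples only equal or adjacent rows. Both $H(t)$ and $[Y,H(t)]$ have norm at most $J$ and total variation at most $\mathcal V$ per period, which includes sinusoidal and step-wise drives. The wall is a bounded on-site potential $V$ that tends to zero as $j\to-\infty$. Disorder is allowed: we require only that $H$ and $V$ repeat along the wall after $L$ cells, with $L$ arbitrarily large. We write $U(t)$ for the propagator of $H+V$ and $U=U(T)$.

To quantify the edge current, we place a cut between rows $0$ and $1$. Let $P$ project on its low side $j\le0$, and let $Q=1-P$. We choose a smooth real window $f$, supported in a closed interval $I\ni\varepsilon$ inside a bulk gap, with $\int f^2\,d\varepsilon/\omega=1$. Each site on the low side defines a filtered wave packet $f(U)|r\rangle$. Their summed displacement per period is

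$$\nu_N=\frac1{NL}\sum_{j\le0,\;0\le y<L}\langle r|f(U)\,(U^{-N}YU^N-Y)\,f(U)|r\rangle .\tag{2}$$

This is a dynamical counterpart of the spatially filtered spectra of Ref. [6]. If the lattice is terminated at the cut, $\nu_N=W(\varepsilon)$. Below, the constants $C$ and $C_p$ depend only on $n$, $JT$, $\mathcal VT$, $p$ and $f$ as a function of $\varepsilon T$. They do not depend on $L$ or on the wall.

Our first result covers two kinds of cut. Suppose that the wall is *gentle* at the cut, meaning that $|V-V_c|\le\Delta$ on the rows $|j|\le R$ for some $V_c$ and $\Delta>0$. Suppose also that it is *locally gapped*, meaning that $I-V_c$ stays at least $2\Delta$ away from the bulk spectrum. Then, for every $p$,

$$\big|\nu_N-[W(\varepsilon)-W(\varepsilon-V_c)]\big|\le C_p\,N R^{-p}.\tag{3}$$

Suppose instead that the wall is *steep* at the cut, meaning that every site with $j\ge1$ lies at least $\delta$ above every site with $j\le0$. Then

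$$|\nu_N-W(\varepsilon)|\le \frac{CN}{\delta T}.\tag{4}$$

For a monotone wall, Eq. (4) requires only one large potential difference between neighbouring rows.

We apply these bounds to the honeycomb lattice with bond length $a$. The rows are zigzag chains with spacing $d=3a/2$ and cell length $L_y=\sqrt3a$. The bonds between rows $j$ and $j+1$ run from $x=jd$ to $x=jd+a$. For the profile (1) with $\ell\ge a$, one can take $R$ of order $\Delta\ell/(V_0a)$, and $\delta$ of order $V_0a/\ell$ at the most central cut. Both errors are therefore controlled by the single energy $V_0a/\ell$.

When this energy is small, the locally gapped cuts divide the wall into strips that exchange almost no atoms within the window $I$. By Eq. (3), each strip carries a difference of winding numbers. Chern edge modes thus survive at any width. In the anomalous regime, however, every strip carries vanishing net current, *whatever the height of the wall*. Modulating the wall in time does not help if the time average of its absolute slope remains small. When $V_0a/\ell$ is large, the low side carries the full winding number.

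For any fixed tolerance, $\Delta$ and $N$, the change occurs between two values of $V_0a/\ell$ that are independent of $V_0$ and $\ell$. The threshold height is therefore proportional to the width. A threshold of a few $\hbar\omega$, as found in Ref. [6], is specific to walls a few sites wide.

At a steep wall, the modes on the low side can still leak across the cut by absorbing drive quanta. Consider a sinusoidal drive $H=A_0+A_1e^{i\omega t}+A_1^\dagger e^{-i\omega t}$, and take $J\ge\|A_0\|+2\|A_1\|$. Define $J_\perp=\|QA_0P\|+\|QA_1P\|+\|QA_1^\dagger P\|$. For $\delta>3J+2\omega$ and all times, the leaked amplitude obeys

$$\|QU(t)P\|\le\frac{4J_\perp}{\delta-3J-2\omega}+\eta|t|,\tag{5}$$

$$\eta=\frac{J_\perp\delta}{3J}\exp\left[-\frac1\omega\left(\delta\ln\frac{\delta}{3J}-\delta+3J\right)\right].\tag{6}$$

The confinement time grows faster than exponentially with $\delta$, whereas general prethermal bounds are at most exponential [19]. The leading exponent $(\delta/\omega)\ln\delta$ cannot be improved in this class of drives. For $\delta\ge6J+4\omega$, the right side of Eq. (4) can be replaced by $C[(\delta T)^{-1}+\eta NT]$. The edge current thus stays close to its quantized value for times $t\ll1/\eta$.

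Explicit velocities follow for the step-wise honeycomb drive [1], in the limit where the weak bonds are switched off. Each of the three bond directions is active for a time $T/3$ with amplitude $J_1$, starting with the bonds perpendicular to the wall. We set $\theta=J_1T/3$. At the resonance $\theta=\pi/2$, which lies in the anomalous regime, a hard wall carries atoms at the velocity $v_0=L_y/T$.

For a sharp step of finite height, an atom released on an outermost site of the low side has the exact long-time mean velocity

$$v=v_0\left[1-\frac{\big|\sin\big(\tfrac\pi2\sqrt{1+u^2}\big)\big|}{\sqrt{1+u^2}}\right],\qquad u=\frac{2V_0}{3\omega}.\tag{7}$$

This gives $v/v_0\approx0.21$ at $V_0=\omega$ and $0.70$ at $V_0=2\omega$. The velocity first reaches $v_0$ at $V_0=(3\sqrt3/2)\,\omega\approx2.6\,\omega$. Although the experimental drive is different, this is close to the saturation scale measured in Ref. [6].

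For any static profile with $|V'(x)|\le F$, the long-time velocity of *every* wave packet at resonance satisfies

$$|v|\le v_0\,\frac{Fa}{\omega},\qquad\text{with } F=\frac{2V_0}{\sqrt\pi\,\ell}\text{ for the profile (1)}.\tag{8}$$

No choice of initial state can therefore compensate for a wide wall.

We now remove the slowdown. An imaging system transmits only wave numbers up to a cutoff $k$, so it cannot produce a sharp step. During the first third of the period, however, only the potential differences across the perpendicular bonds affect tunnelling. This is one condition per row, and it can be met by band-limited interpolation. The bounded pattern

$$\varphi(x)=\frac d2\int_0^{\pi/d}\frac{\sin[k'(x-a/2)]}{\sin(k'a/2)}\,dk'\tag{9}$$

changes by $\pi$ across the bonds of the cut and by zero across all other perpendicular bonds. We imprint the phase $e^{-i\varphi}$ at $t=T/6$ and undo it at $t=T/3$. The result is

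$$U=U_{\rm hard},\tag{10}$$

where $U_{\rm hard}$ is the Floquet operator with the bonds of the cut deleted and no potential.

The mechanism is a spin echo [20], related to the one-sided modulation of Refs. [16,17]. Here it is exact without a site-resolved potential. Equation (10) holds for every $\theta$, and hence in every topological regime of this drive, and for arbitrary disorder in the hopping amplitudes. For uniform hopping it also holds with square pulses of duration $T/6$.

The edge modes then have exactly their hard-wall dispersion and never leak through the wall. At resonance, an atom placed on one boundary site enters the edge channel with probability one. It advances by $L_y$ per period without spreading.

The shortest spatial period in Eq. (9) is $3a$, which is $861\,$nm for the lattice of Ref. [6]. The nominal resolution limit of that imaging system is $638\,$nm, so the whole pattern lies in its pass band. Attenuation within the band can be precompensated. A uniform background keeps the intensity positive and adds only a global phase.

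For $0<\theta\le\pi/2$, the protocol is optimal in two respects among all time-dependent potentials $V(x,t)$ whose accumulated phase is bounded and becomes flat as $x\to-\infty$. First, if $k<\pi/d$, no such potential satisfies Eq. (10), even on the low side alone. Second, any such potential that closes the cut must vary the phase difference across it over a range of at least $\pi$.

An approximate hard wall exists without any restriction on the resolution, for every honeycomb drive in our class, including sinusoidal ones. For every $k>0$ and $0<V_f<\delta$, we construct a bounded, increasing, static wall with cutoff $k$ such that $0\le V(x)\le V_f$ for $x\le0$ and $V(a)-V(0)\ge\delta$. It satisfies

$$\|(U-U_{\rm hard})P\|+\|[Y,U-U_{\rm hard}]P\|\le C\left(V_fT+\frac1{\delta T}\right).\tag{11}$$

Both the evolution and the velocity operator on the low side therefore approach those of the hard wall. The cost is the total height. As $\delta/V_f\to\infty$, the construction needs

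$$\ln\frac{V_0}{V_f}\le\left[\frac12+o(1)\right]\frac{\ln^2(\delta/V_f)}{ka}.\tag{12}$$

This scaling is optimal: every wall with these properties obeys the reverse inequality with the bracket replaced by $\pi^2/64$.

In conclusion, anomalous edge modes at a potential wall are governed by its slope, and finite optical resolution does not fundamentally limit their velocity or lifetime. Some restrictions remain. Equations (3) and (4) assume a spectral gap, so they do not cover the fully localized regime explored in Ref. [8]. They fix the scaling of the threshold but not its numerical value. Both wall constructions assume that higher Bloch bands stay empty, which requires potential differences and inverse pulse durations small compared with the band separation. This may call for a deeper lattice and a slower drive than in Ref. [6], and the protocols remain to be tested experimentally.

## Methods

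We first evaluate the edge current at a hard cut (Sec. A) and establish a locality estimate (Sec. B). These give the results for gentle and steep walls (Secs. C and D). We then derive the leakage bound (Sec. E), the velocities at resonance (Sec. F), and the pulsed and static walls (Secs. G and H).

### A. Edge current at a hard cut

For operators with period $L$ along the wall, the trace per cell is

$$\tau(A)=\frac1L\sum_{0\le y<L}\langle r|A|r\rangle=\int_0^{2\pi/L}\frac{dq}{2\pi}\operatorname{Tr}A(q),$$

where $q$ is the quasimomentum and $Y=i\partial_q$. We set $\|A\|_1=\tau(|A|)$. An operator supported on $m$ rows satisfies $\|A\|_1\le mn\|A\|$. The displacement in one period is

$$D=U^\dagger YU-Y=i\int_0^TU(t)^\dagger[H(t),Y]\,U(t)\,dt,\qquad\|D\|\le JT.\tag{13}$$

We abbreviate $f=f(U)=\sum_mf_mU^m$, where $f_m$ decays faster than any power. Then $\nu_N=N^{-1}\sum_{m=0}^{N-1}\tau(fU^mPU^{-m}fD)$, so

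$$|\nu_N-\nu_1|\le JT\max_{0\le m<N}\|f\,(U^mPU^{-m}-P)\,f\|_1 .\tag{14}$$

The subscript "cut" refers to the Hamiltonian $H_{\rm cut}+V$, with $H_{\rm cut}=PHP+QHQ$. We claim that for every wall

$$\tau\big[Pf(U_{\rm cut})D_{\rm cut}f(U_{\rm cut})\big]=W(\varepsilon).\tag{15}$$

At fixed $q$, the Hamiltonian $H_{\rm cut}+\lambda PV$ with $0\le\lambda\le1$ differs from $H$ by a compact operator. By Duhamel's formula the same holds for the Floquet operators. The low-side block therefore has only discrete spectrum in the gap, with locally analytic branches $\varepsilon_\mu(q)$.

The Hellmann–Feynman theorem gives $\langle D\rangle_\mu=T\varepsilon_\mu'(q)$. The left side of Eq. (15) is thus $\sum_\mu\int f(\varepsilon_\mu)^2\,d\varepsilon_\mu/\omega$ at $\lambda=1$. This is the signed number of crossings, or spectral flow, averaged with weight $f^2$. The spectral flow is constant across the gap and invariant under the deformation in $\lambda$ [21]. At $\lambda=0$ it equals $W(\varepsilon)$ [2–4], which proves Eq. (15).

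All these traces exist. The operator $Pf(U_{\rm cut})$ has uniformly bounded rank at each $q$. Moreover, $\|f(U)-f(U_{\rm cut})\|_1$ is finite because $H-H_{\rm cut}$ is supported on two rows.

### B. Locality estimate

Define $c(r)=\langle r|fDf|r\rangle$. Consider two systems whose Hamiltonians, including the potentials, agree within $R\ge1$ rows of $r$. We show that for $0\le t\le T$,

$$|c(r)-c'(r)|+\big\|[f(U)U(t)^\dagger-f(U')U'(t)^\dagger]|r\rangle\big\|\le C_pR^{-p}.\tag{16}$$

Expand the evolution of $|r\rangle$ over a time $s$ as a Dyson series in the interaction picture of $V$. The $l$th term has norm at most $(J|s|)^l/l!$, independently of $V$, and involves only rows within distance $l$ of $r$. The terms with $l<R$ agree in the two systems. If $J|s|\le R/(2e)$, the remaining terms sum to at most $2^{1-R}$.

Now insert the Fourier series of $f$ and Eq. (13) into the left side of Eq. (16). Terms whose Fourier indices satisfy $J(|m|+1)T\le R/(2e)$ involve only such evolutions, and contribute $O(2^{-R})$. The other terms are bounded by the tail of $\sum_m|f_m|$, which is $O(R^{-p})$ for every $p$.

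### C. Gentle walls

Let $V'$ equal $V$ on the rows $|j|\le R$ and $V_c$ elsewhere. If $U_0$ is the bulk Floquet operator, then $\|U'-e^{-iV_cT}U_0\|\le\Delta T$. A quasienergy distance of at least $2\Delta$ corresponds to a distance of at least $4\Delta T/\pi>\Delta T$ between points of the unit circle. Hence $U'$ has no spectrum in $I$, so $f(U')=0$ and $c'=0$.

Equation (15), applied to the potential $V'-V_c$ with the shifted window, gives $L^{-1}\sum_{j\le0}c'_{\rm cut}=W(\varepsilon-V_c)$. Therefore

$$\nu_1-W(\varepsilon)+W(\varepsilon-V_c)=\frac1L\sum_{j\le0,\;0\le y<L}\big[(c-c_{\rm cut})-(c'-c'_{\rm cut})\big].$$

For $|j|\le R/2$, we use Eq. (16) to compare primed and unprimed terms, which gives $O(R^{-p})$ per site. For $|j|>R/2$, we compare cut and uncut terms, which gives $O(|j|^{-p})$. The sum is $O(R^{1-p})$, with $p$ arbitrary.

To treat $N>1$, we use

$$U^\dagger PU-P=i\int_0^TU(t)^\dagger[H,P]\,U(t)\,dt .$$

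The commutator has norm at most $J$ and is supported on rows $0$ and $1$. Thus

$$\|f(U^\dagger PU-P)f\|_1\le\frac JL\int_0^Tdt\sum_{j=0,1,\;0\le y<L}\|fU(t)^\dagger|r\rangle\|^2=O(R^{-p}),$$

by Eq. (16) and $f(U')=0$. This bounds the exchange of atoms across the cut. Telescoping over $m$ periods and applying Eq. (14) proves Eq. (3).

The same proof applies to a periodically modulated wall, with a time-dependent $V_c$. In that case $\Delta$ bounds the period average of $\max_{|j|\le R}|V-V_c|$, and the quasienergy shift is the average of $V_c$.

### D. Steep walls

Let $K=QHP$ and define

$$S=S_1-S_1^\dagger,\qquad S_1=\int_0^\infty e^{-sV}Ke^{sV}ds .$$

Then $[V,S]=H-H_{\rm cut}$. The operators $S$ and $[Y,S]$ are supported on two rows. Their norms are at most $J/\delta$, and their variations per period are at most $\mathcal V/\delta$. Integrating the differential of $U_{\rm cut}(t)^\dagger[1+S(t)]U(t)$ gives

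$$U_{\rm cut}^\dagger U-1=S(0)-U_{\rm cut}^\dagger S(T)U+\int_0^TU_{\rm cut}(t)^\dagger\big[dS+i(H_{\rm cut}S-SH)\,dt\big]U(t).$$

Every term on the right contains $S$ or $dS$, and otherwise $V$ enters only through propagators. We can take the commutator with $Y$ term by term, using $\|[Y,U(t)]\|\le Jt$ and the same bound for $U_{\rm cut}(t)$. It follows that

$$\|U-U_{\rm cut}\|_*+\|[Y,U-U_{\rm cut}]\|_*\le\frac C{\delta T},\tag{17}$$

where $\|\cdot\|_*$ denotes either the operator norm or $\|\cdot\|_1$.

The same bound, with a different constant, then holds for $\|D-D_{\rm cut}\|_1$. It also holds for $\|f(U)-f(U_{\rm cut})\|_1\le\sum_m|mf_m|\,\|U-U_{\rm cut}\|_1$. With Eq. (15), this proves Eq. (4) for $N=1$. Since $U_{\rm cut}$ commutes with $P$, we have $\|U^mPU^{-m}-P\|_1\le2m\|U-U_{\rm cut}\|_1$. Equation (14) then gives the general case.

### E. Leakage under sinusoidal driving

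We construct an almost invariant subspace as the range of $G=P+X$, where $X=QXP$. Exact invariance would require the Riccati equation $i\partial_tX=\mathcal F(t,X)$, with

$$\mathcal F(z,X)=(Q-X)\,[H(z)+V]\,(P+X).$$

This equation has been used for leakage bounds in Ref. [22]. We solve it along imaginary time, in the spirit of complex-time adiabatic theory [23].

Let $\kappa(s)=Je^{\omega s}$, so that $\|H(t+is)\|\le\kappa(s)$ for $s\ge0$, and define $\sigma$ by $3\kappa(\sigma)=\delta$. For each real $t$, we solve

$$\partial_sX=\mathcal F(t+is,X),\qquad X(t,\sigma)=0,$$

from $s=\sigma$ down to $s=0$. In this direction the term $VX-XV$ contracts both norms at rate at least $\delta$. Since $\|P+X\|^2=\|Q-X\|^2=1+\|X\|^2$, we have, in the sense of one-sided derivatives,

$$-\partial_s\|X\|\le-\delta\|X\|+\kappa\,(1+\|X\|^2).$$

The right side is negative at $\|X\|=1$. The solution therefore exists on the whole interval, with $\|X\|<1$.

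Next consider the defect $E=i\partial_tX-\mathcal F=(i\partial_t-\partial_s)X$. The operator $i\partial_t-\partial_s$ annihilates the analytic function $H(t+is)$. Hence

$$\partial_sE=(Q-X)(H+V)E-E(H+V)(P+X),\qquad E(t,\sigma)=-K(t+i\sigma).$$

Using $\|X\|<1$, we obtain

$$-\partial_s\|E\|_*\le-(\delta-3\kappa)\|E\|_*,\qquad-\partial_s\|X\|_*\le-(\delta-3\kappa)\|X\|_*+\|K\|_* .$$

Here $\|K(t+is)\|\le J_\perp e^{\omega s}$ and $\|K\|_1\le n\|K\|$. Integrating the first inequality gives $\|E(t,0)\|\le\eta$. The function $\delta-3\kappa$ is concave and non-negative on $[0,\sigma]$, so its integral from $0$ to $s$ is at least $s(\delta-3J)/2$. The second inequality then gives

$$\|X(t,0)\|\le\xi=\frac{2J_\perp}{\delta-3J-2\omega}.$$

The corresponding trace norms are at most $n\eta$ and $n\xi$.

At $s=0$, regard $G$ as a map from the range of $P$. Then $G^\dagger G\ge1$, and $\Pi=G(G^\dagger G)^{-1}G^\dagger$ is an orthogonal projector. The anti-Hermitian operator $M=i\partial_t\Pi-[H+V,\Pi]$ is off-diagonal with respect to $\Pi$. From $i\partial_tG-(H+V)G=E-GP(H+V)G$, we find

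$$(1-\Pi)M\Pi=(1-\Pi)E\,(G^\dagger G)^{-1}G^\dagger .$$

Thus $\|M\|\le\eta$ and $\|M\|_1\le2n\eta$. Similarly, $\Pi-P=Q\Pi-P(1-\Pi)$ consists of two orthogonal blocks. Each is bounded by $\|X\|_*$, because $QG=X$ and $(1-\Pi)P=-(1-\Pi)X$.

Since $\partial_t[U(t)^\dagger\Pi U(t)]=-iU(t)^\dagger MU(t)$, we conclude that

$$\|U(t)^\dagger PU(t)-P\|\le2\xi+\eta|t|,$$

with an additional factor $2n$ for the trace norm. This proves Eq. (5). Together with Eq. (14) and the case $N=1$ of Eq. (4), it gives the improved bound on $\nu_N$.

For optimality, take independent dimers across the cut, with hopping $J_\perp$ and detuning $m\omega+(J/2)\cos\omega t$, so that $\delta=m\omega$. In the rotating frame, the mean coupling has modulus $J_\perp|\mathcal J_m(J/2\omega)|$, where $\mathcal J_m$ is a Bessel function. As $J_\perp\to0$ at fixed $J_\perp t$, the leaked amplitude tends to $|\sin(J_\perp t\,\mathcal J_m)|$. Any bound of the form $J_\perp(c_1+c_2t)$, with coefficients depending on $\delta$, $J$ and $\omega$, must therefore have $c_2\ge|\mathcal J_m(J/2\omega)|=e^{-m\ln m+O(m)}$. This matches Eq. (6).

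### F. Velocities at resonance

At resonance $J_1=3\omega/4$. On an active bond with static detuning $2J_1u$, one step acts, up to a phase, as

$$B=\begin{pmatrix}\alpha&i\beta\\ i\beta&\alpha^*\end{pmatrix},\qquad\beta=\frac{\sin(\frac\pi2\sqrt{1+u^2})}{\sqrt{1+u^2}},\qquad|\alpha|^2=1-\beta^2 .$$

*Sharp step.* The potential is constant within each row, so steps 2 and 3 are perfect swaps. Together they translate the two sublattices of a row by one cell in opposite directions. The sites at the two ends of the cut bonds therefore span an invariant subspace. On it,

$$U(q)=e^{i\gamma}e^{-i(q-q_0)\sigma_z}B,$$

with constants $\gamma$ and $q_0$, and with $u=V_0/(2J_1)$. We choose the chirality so that $\sigma_z=+1$ labels the low side. This is a one-dimensional quantum walk, whose velocity is obtained in the standard way [24].

The eigenphases are $\pm\chi$ up to a constant, where $\cos\chi=|\alpha|\cos\tilde q$ and $\tilde q$ is a shifted quasimomentum. Because $i(\partial_qU)U^\dagger=\sigma_z$, the eigenstates have $\langle\sigma_z\rangle=\pm\chi'$. An atom on a low-side site occupies all $q$ uniformly, and occupies the two branches with weights $(1\pm\chi')/2$. Interference between the branches averages to zero at long times for almost every $q$. Therefore

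$$\frac v{v_0}=\int_0^{2\pi}\frac{d\tilde q}{2\pi}\,\chi'^2=\int_0^{2\pi}\frac{d\tilde q}{2\pi}\left[1-\frac{\beta^2}{1-|\alpha|^2\cos^2\tilde q}\right]=1-|\beta|,$$

which is Eq. (7).

*Smooth wall.* Let $Y_i(r)$ be the physical $y$ coordinate of the centre of the hexagon bounded by the bonds of types $i$ and $i+1$ at $r$, with indices taken modulo 3. Let $U_i$ be the propagator of step $i$. If $r$ and $r'$ share a bond of type $i$, then $Y_i(r')=Y_{i-1}(r)$. The operator $Y_iU_i-U_iY_{i-1}$ is therefore diagonal.

Its entries have modulus $|\alpha|$ times the $y$ distance between the two hexagons that share the bond. This distance is $L_y$ for $i=1$ and $L_y/2$ for $i=2,3$. Since $|\cos(\frac\pi2\sqrt{1+u^2})|\le\pi u^2/4\le u^2$, we have

$$|\alpha|^2=\frac{u^2+\cos^2(\frac\pi2\sqrt{1+u^2})}{1+u^2}\le u^2 .$$

The detunings in the three steps are at most $Fa$, $Fa/2$ and $Fa/2$. Telescoping with $Y_3=Y_0$ gives

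$$\|[Y_0,U]\|\le L_y\,\frac{Fa}{2J_1}\left(1+\frac14+\frac14\right)=L_y\frac{Fa}{\omega}.$$

The operator $Y_0$ differs from the physical coordinate by at most $L_y/2$. The displacement after $N$ periods thus has norm at most $L_y(1+NFa/\omega)$, which proves Eq. (8).

### G. Pulsed wall

*Construction.* In Eq. (9), $k'a/2\le\pi/3$, so $1/\sin(k'a/2)-2/(k'a)$ is bounded. Hence $\varphi$ is a sine integral plus a bounded term that vanishes at infinity, and it tends to $\pm3\pi/4$. Moreover,

$$\varphi(jd+a)-\varphi(jd)=d\int_0^{\pi/d}\cos(k'jd)\,dk'=\begin{cases}\pi,&j=0,\\0,&j\ne0.\end{cases}$$

With the two pulses, the first step becomes $e^{i\varphi}e^{-iH_1T/6}e^{-i\varphi}e^{-iH_1T/6}$, where $H_1$ is a sum over disjoint perpendicular bonds. On bonds with $j\ne0$, $\varphi$ commutes with the hopping and the pulses cancel. On the cut, $e^{i\varphi}H_1e^{-i\varphi}=-H_1$, so the product is the identity for any hopping amplitude. Steps 2 and 3 are unchanged. This proves Eq. (10).

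For square pulses, apply $\pm(\delta/\pi)\varphi$ during the two halves of the first step, with $\delta=(6/T)\sqrt{4\pi^2-\theta^2}$ and $\theta<2\pi$. Away from the cut, the two halves again cancel. On the cut, $\sqrt{J_1^2+\delta^2/4}\;T/6=\pi$. Each half is then $-1$ times a scalar phase, and the two phases are opposite.

*Optimality.* Let $0<\theta\le\pi/2$. For an arbitrary potential $V(x,t)$, let $\phi_j(t)$ be the accumulated phase difference across the perpendicular bonds labelled $j$. During the first step, the Bloch vector of such a bond obeys, in the interaction picture and with a suitable orientation of the axes,

$$\dot{\mathbf s}=2J_1\,\mathbf n\times\mathbf s,\qquad\mathbf n=(\cos\phi_j,\sin\phi_j,0).$$

For an atom on the left site, the path starts at the north pole and has length at most $2\theta\le\pi$. Only this step moves atoms between rows.

To close the cut, the path for $j=0$ must return to the pole, so it stays in the hemisphere $s_3\ge0$. If $\phi_0$ varies over a range smaller than $\pi$, we can rotate the axes so that $\cos\phi_0>0$. Then $\dot s_2=-2J_1s_3\cos\phi_0$ is never positive and is initially negative, which prevents the return. This proves the bound on the phase range.

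Now suppose that $UP=U_{\rm hard}P$ and $k<\pi/d$. For $j<0$, the path must end at distance $2\theta$ from the pole, so it follows one meridian at full speed. This fixes $\mathbf n$, and $\phi_j$ is constant modulo $2\pi$ for almost all times in the step. The same cannot hold for $\phi_0$, since the cut would then transmit with probability $\sin^2\theta>0$.

We can therefore choose two times such that $g_j=\phi_j(t)-\phi_j(t')$ lies in $2\pi\mathbb Z$ for all $j<0$, while $g_0\notin2\pi\mathbb Z$. Because the pattern becomes flat, $g_j=0$ for all sufficiently negative $j$.

The $g_j$ are samples at spacing $d$ of a bounded function with cutoff $k<\pi/d$. Hence the distribution $\sum_jg_je^{ij\zeta}$ vanishes near $\zeta=\pi$. Convolve it with a narrow smooth bump of unit integral. The result is a smooth function that vanishes on an arc and has a one-sided Fourier series. Up to a power of $e^{i\zeta}$, it is the boundary value of a function analytic in the unit disk, so it vanishes identically. Its zeroth coefficient is $g_0\ne0$, a contradiction.

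### H. Static wall

*Construction.* We take the slope of the wall to be the squared Fourier transform of a Kaiser window [25]. For $b>a$, set

$$V(x)=\frac{4V_f}{\pi k}\int_{-\infty}^xw(x')\,dx',\qquad w(x)=\frac{\sin^2\big(\frac k2\sqrt{x(x-2b)}\big)}{x(x-2b)} .$$

The function $w$ is non-negative and integrable on the real axis, and it is entire of exponential type $k$. By the Paley–Wiener theorem [26], $V$ has cutoff $k$. For $x\le0$, the substitution $\rho=\sqrt{x(x-2b)}$ has $|dx|\le|d\rho|$. Therefore

$$\int_{-\infty}^0w\,dx\le\int_0^\infty\frac{\sin^2(k\rho/2)}{\rho^2}\,d\rho=\frac{\pi k}4,$$

and $V(0)\le V_f$. By symmetry, the region $x\ge2b$ also adds at most $V_f$ to the height.

For $0<x<2b$, we have $w=\sinh^2(k\rho/2)/\rho^2$ with $\rho=\sqrt{x(2b-x)}\le b$. This expression increases with $\rho$. As $b\to\infty$, it follows that

$$\ln\frac{V_0}{V_f}\le kb+O(1),\qquad\ln\frac{V(a)-V(0)}{V_f}=[1+o(1)]\,k\sqrt{2ab}.$$

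Any $\delta$ can thus be reached, and eliminating $b$ gives Eq. (12).

On the low side, the generators of $U_{\rm cut}$ and $U_{\rm hard}$ differ by $VP$, which has norm at most $V_f$ and commutes with $Y$. Duhamel's formula bounds $(U_{\rm cut}-U_{\rm hard})P$ and its commutator with $Y$ by $CV_fT$. Adding Eq. (17) proves Eq. (11).

*Optimality.* A function with cutoff $k$ and $|V|\le V_0$ on the real axis extends to an entire function with $|V(z)|\le V_0e^{k|\operatorname{Im}z|}$ [26]. Let $\Lambda=\ln(V_0/V_f)$, and consider the disk of radius $\rho>a$ slit along the negative real axis. The subharmonic function $\ln|V/V_f|$ is at most $0$ on the slit and at most $\Lambda+k\rho$ on the circle.

The map $z\mapsto\sqrt{z/\rho}$ sends this domain to a half-disk. It shows that the harmonic measure of the circle, seen from $z=a$, is $(4/\pi)\arctan\sqrt{a/\rho}$. Since $V(a)\ge\delta$, the maximum principle gives

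$$\ln\frac\delta{V_f}\le\frac4\pi\sqrt{\frac a\rho}\,(\Lambda+k\rho).$$

If $\Lambda>ka$, we choose $\rho=\Lambda/k$ and obtain $\ln(\delta/V_f)\le(8/\pi)\sqrt{ka\Lambda}$. If $\Lambda\le ka$, the same bound follows from $\ln(\delta/V_f)\le\Lambda$. Hence $\Lambda\ge(\pi^2/64)\ln^2(\delta/V_f)/(ka)$, as stated.
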